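# Rapid decay for mapping class groups via longest common subwords

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Behrstock–Minsky theorem that mapping class groups have the Rapid Decay property. We find a centre for three pants decompositions by repeatedly closing up the longest piece that two of them share. No curve complex, hierarchy, distance formula, consistency theorem or coarse median theory is used. The same construction also gives the Behrstock–Minsky centroid theorem with its original exponent.

## 1. Introduction

Let $S$ be a compact connected oriented surface, and let $G$ be the group of isotopy classes of its orientation-preserving homeomorphisms. Boundary components are not fixed pointwise, so they play the role of punctures. Put $\xi=3\operatorname{genus}(S)-3+|\pi_0(\partial S)|$. Fix a word metric $d$ on $G$, write $|g|=d(1,g)$, and let $G_r$ be the ball of radius $r$ about $1$.

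**Theorem A** (Behrstock–Minsky [BM, Theorem 1.1]). *For every $S$, the group $G$ has Rapid Decay. That is, there are $C,s$ such that*
$$\|f*h\|_2\le Cr^s\|f\|_2\|h\|_2$$
*whenever $r\ge1$, $f$ is supported in $G_r$, and $h\in\ell^2(G)$.*

Behrstock and Minsky deduce this from a centroid theorem. Sapir [Sa, §3.1] noted that a symmetric equivariant centroid cannot be single-valued on a triple $\{h,gh,g^2h\}$ with $g$ of order three. Call these triples *exceptional*. With this necessary correction, the theorem reads as follows.

**Theorem B** ([BM, Theorem 1.2]). *Let $\xi\ge1$. There is an equivariant Lipschitz map $\kappa$ assigning to each unordered triple in $G$ a point of $G$ (three points at uniformly bounded distance, if the triple is exceptional). For all $g_1,g_2\in G$ and $r\ge1$, there are at most $Cr^\xi$ points $\kappa(g_1,g_2,h)$ with $d(g_1,h)\le r$.*

### Previous proofs

The proof in [BM] uses hyperbolicity of curve complexes [MM1], bounded geodesic images, hierarchies and the distance formula [MM2], and the consistency theorem and $\Sigma$-hulls [BKMM].

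The most streamlined later route is Bowditch's: mapping class groups are coarse median of finite rank [Bo2], and such groups have Rapid Decay ([Bo3]; see also [Sa, §3.2]). This route was developed further by Behrstock–Hagen–Sisto [BHS], Niblo–Wright–Zhang [NWZ] and, in operator-valued form, Oliveira Santos [OS]. It makes the counting axiomatic, but the median itself still comes from Masur–Minsky theory. I know of no earlier proof that avoids that theory.

### What is new

The theorems are known, and the contribution is a proof from textbook facts about surfaces. Sections 2–6 prove Theorem A directly, in three steps.

1. Call a pants decomposition $P$ a *centre* of $x,y,z$ if no two of $x,y,z$ share a long segment in the tree dual to $P$. We build a centre one curve at a time. Each new curve closes up part of the longest word shared by two of the three.
2. Any two of $x,y,z$ include $x$ or $y$. So $x$, $y$, the earlier curves and a dyadic scale determine the new curve up to boundedly many choices. Lengths are at most exponential in $r$, so there are $O(r)$ scales.
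3. A compactness argument shows that centres are essentially unique. Cauchy–Schwarz then gives Rapid Decay.

Section 7 proves Theorem B and is not needed for Theorem A.

Several ingredients are borrowed. Deducing Rapid Decay from centres of triangles is the method of [CR, DS, Sa], and the spectral radius step is standard (compare [CPS]). Linear word complexity and Rauzy graphs come from symbolic dynamics and interval exchanges (see [Bos]). Lemma 3 is Thurston's train track construction. The twisting estimates are well known [Mi, FLM, Be], and we include their proofs. The use of an elementary notion of centre is in the spirit of [Bo1].

## 2. Conventions

If $\xi\le0$, then either $G$ is finite or $S$ is the torus, which has the same mapping class group as the one-holed torus. So assume $\xi\ge1$.

Fix a hyperbolic metric on $S$ with geodesic boundary. The universal cover $\tilde S$ is a convex subset of $\mathbb H^2$. A *curve* is a simple closed geodesic in the interior of $S$. A *multicurve* is a set of disjoint curves. A *pants decomposition* is a maximal multicurve, and has $\xi$ elements.

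A *lift* of a multicurve is a component of its preimage in $\tilde S$. To *cross* is to intersect transversally. We write $\ell$ for total length, $i$ for intersection number, and $\operatorname{Tw}(P)$ for the group generated by the Dehn twists about the curves of $P$. The symbols $C$ and $O(1)$ denote bounds that depend only on $S$ and on choices fixed once and for all. They may change from line to line.

We use the following classical facts [CB, FM, PH].

* **(F1)** $\ell(g\alpha)\le C^{|g|}\ell(\alpha)$ and $i(\alpha,\beta)\le C\ell(\alpha)\ell(\beta)$.
* **(F2)** There are finitely many $G$-orbits of pants decompositions $P$, and $\operatorname{Tw}(P)$ has finite index in the stabilizer of $P$.
* **(F3)** For a fixed pants decomposition $P$, every pants decomposition $Q$ has a $\operatorname{Tw}(P)$-translate of length at most $C_P(1+i(P,Q))$. (Reduce its Dehn–Thurston twist coordinates.) In particular, the $Q$ with $i(P,Q)$ bounded form boundedly many $\operatorname{Tw}(P)$-orbits.
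* **(F4)** Geodesic laminations form a compact space in the Hausdorff topology. Measured laminations of length one form a compact space in the weak topology of measures on lines, and $i$ is continuous on it. The support of a measured lamination is a finite union of minimal laminations, none of which lies in the interior of a pair of pants.

We think of three pants decompositions $x,y,z$ as three *colours*. A curve may have more than one colour.

**Definition.** A multicurve $P$ is *$K$-central* for $(x,y,z)$ if, whenever $A$ and $B$ are lifts of two different colours, at most $K$ lifts of $P$ cross both $A$ and $B$.

The definition is symmetric in the colours. It is also $G$-invariant, because crossing depends only on the cyclic order of endpoints at infinity.

## 3. Words

Fix a curve $c$ and call its lifts *walls*. A *chain* is a sequence of walls crossed consecutively by a geodesic, that is, a reduced edge path in the tree dual to $c$. Its *length* is its number of walls. A *word* is a $\pi_1S$-orbit of finite chains.

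The walls crossed by both of two given lines form a chain. Only the identity of $\pi_1S$ preserves two distinct walls. Since $\pi_1S$ is torsion-free, no nontrivial element preserves or reverses a finite chain of length at least two.

**Lemma 1.** *Distinct lifts of curves $\alpha,\beta$ cross at most $q+1$ common walls, where $q=\operatorname{lcm}(i(\alpha,c),i(\beta,c))$.*

*Proof.* We may assume $q>0$. Each lift is the axis of a deck transformation that shifts its walls by $q$ places, in whichever direction we choose. If there are $q+2$ common walls, the two transformations agree on two walls. They are then equal, and so are their axes. ∎

The *words of a multicurve $x$* are the words crossed by its lifts, in either direction. For $n\ge1$, the *Rauzy graph* $\Gamma_n(x)$ has as vertices the words of $x$ of length $2n+1$. Its edges are the words of $x$ of length $2n+2$, each directed from its prefix to its suffix. A *cycle* is a closed directed walk with no repeated vertex.

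Suppose that a curve $\gamma$ crosses $c$, and that all its words of length $2n+2$ are words of $x$. Once oriented, $\gamma$ then *traces* a closed walk of length $i(\gamma,c)$ in $\Gamma_n(x)$. This walk determines the bi-infinite chain of a lift up to $\pi_1S$, so it determines $\gamma$.

**Lemma 2.** *There is $b=b(S)$ such that $\Gamma_n(x)$ has at most $bn$ vertices and at most $b$ cycles.*

*Proof.* Assume that $x$ crosses $c$, since otherwise the graph is empty. Cut $S$ along $x\cup c$ into faces. If the face $F$ has $k_F$ corners, then
$$\sum_F\bigl(k_F/4-\chi(F)\bigr)=|\chi(S)|.$$
There are no bigons. Rectangles contribute zero, and every other face contributes at least $k_F/12$. So the non-rectangular faces have at most $e=12|\chi(S)|$ sides running between corners. Call these sides *bad*.

Let $q(k)$ be the number of words of $x$ of length $k$. Finitely many lifts of $x$ cross a given chain of length $k\ge2$. They are ordered from left to right, and two adjacent ones bound a row of $k-1$ rectangles.

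For $k=2$, the leftmost lift has a bad side on its left, and this side determines the word. Thus $q(2)\le e$.

If two adjacent lifts continue to different next walls, their row ends at a bad side. Given $k$, this side determines the row and the word, by going backwards through the rectangles. So a word with $j$ extensions accounts for at least $j-1$ bad sides, and $q(k+1)-q(k)\le e$.

Hence $\Gamma_n(x)$ has at most $2en$ vertices, and at most $e$ more edges than vertices. It has at most $2\xi$ components, since it is covered by the walks of the oriented curves of $x$. Its first Betti number is therefore at most $e+2\xi$. Distinct cycles have distinct classes in mod $2$ homology, so there are at most $2^{e+2\xi}$ cycles. ∎

**Lemma 3.** *Let $\sigma$ be a cycle in $\Gamma_n(x)$. Some curve $\gamma$ with $\ell(\gamma)\le2\ell(x)+2\ell(c)$ traces a closed walk that is no longer than $\sigma$ and uses only edges of $\sigma$ and their reversed words.*

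*Proof.* Let $u$ be a chain of length $2n+1$ crossed by a lift of $x$. Let $J_u$ be the smallest segment of its middle wall that meets all lifts of $x$ crossing $u$. Any lift of $x$ that meets $J_u$ is trapped between the outermost of these, so it also crosses $u$. Therefore $J_u$ and $J_v$ are disjoint unless $v$ is $u$ or its reverse. These segments project to disjoint embedded arcs or points of $c$, which we call *switches*.

Represent each edge of $\sigma$ by an arc of $x$: take a lift crossing that word, and project the part between the two middle walls. This arc joins the switches of the initial and terminal vertices. An arc is chosen at most twice, for a word and its reverse. In that case use two parallel copies.

At each switch, equally many arcs end on the two sides, and at most two on each. Join them in order by sliding their ends along the switch. This gives an embedded closed $1$-manifold whose length is at most $2\ell(x)+2\ell(c)$, up to an arbitrarily small error.

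Take a component and orient it. At each switch, the direction of crossing distinguishes the vertex from its reverse. So the component follows a closed directed walk, and its lifts cross the walls of bi-infinite chains. It is therefore essential and not boundary-parallel. Its geodesic representative $\gamma$ crosses the same walls. ∎

**Lemma 4.** *Suppose $\gamma$ traces a walk in $\Gamma_n(x)$. If a lift $L$ of $\gamma$ crosses a lift $A$ of $x$, then they cross at least $2n+1$ common walls.*

*Proof.* Since $x$ crosses $c$, the line $A$ is not a wall. Follow $L$ from $L\cap A$ in each direction to the first wall disjoint from $A$. These two walls exist by Lemma 1. They lie on opposite sides of $A$, so no lift of $x$ crosses both. The chain from one to the other thus has length at least $2n+3$, and all its interior walls cross $A$. ∎

## 4. Finding a centre

The next lemma is the main step. Its Rauzy graphs are taken with respect to $c$.

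**Lemma 5.** *Let $x,y,z$ be pants decompositions, two of which have length at most $R$. Let $P$ be a $K$-central multicurve containing every curve that has more than one colour. Let $c$ be a curve in $S\setminus P$. Then there is a curve $\gamma$ in $S\setminus P$ such that:*

1. *$P\cup\{\gamma\}$ is $C(K+1)$-central;*
2. *$\ell(\gamma)\le2R+2\ell(c)$;*
3. *either $\gamma=c$, or for some power of two $n$, $\gamma$ traces a cycle in two of the graphs $\Gamma_n(x),\Gamma_n(y),\Gamma_n(z)$.*

*Proof.* The lifts of $P$ cut $\tilde S$ into convex *regions*. Let $A,B$ be lifts of different colours, and let $\gamma$ be a curve in $S\setminus P$. If two lifts of $\gamma$ cross both $A$ and $B$, so does every lift of $P$ separating them. The lifts of $\gamma$ that cross both therefore lie in at most $K+1$ regions. For (1), it suffices to bound their number in a single region.

Let $N$ be the largest number of walls in one region that cross both of two lifts of different colours. A line with two colours is a lift of $P$ and crosses no wall, so $N$ is finite by Lemma 1. Put $M=8(b+2)$. If $N\le M/2$, take $\gamma=c$.

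Otherwise choose a chain $w$ attaining $N$. Rename the colours so that $w$ is crossed by lifts of $x$ and $y$, and $\ell(x)\le R$.

*Choosing $\gamma$.* Let $m\ge1$ be the power of two with $Mm/2<N\le Mm$. Let
$$\Gamma_j(w)\subset\Gamma_j(x)\cap\Gamma_j(y)$$
be the subgraph formed by the words occurring in $w$ or its reverse.

For $j\le4m$, the chain $w$ has $N-2j>bj$ subchains of length $2j+1$. By Lemma 2, two of them give the same vertex, so $\Gamma_j(w)$ contains a cycle. Let $p_j\le N$ be the length of a shortest cycle. Lemma 3 gives a curve $\gamma_j$ that satisfies (2) and traces a closed walk of length at most $p_j$ in $\Gamma_j(w)$. By minimality this walk is a shortest cycle. Consecutive walls crossed by a lift of $\gamma_j$ lie in a common region, so $\gamma_j\subset S\setminus P$.

We claim that for $n=m$ or $n=2m$, the curve $\gamma=\gamma_{2n}$ has this property:
$$\text{every chain of length }2n+1\text{ is crossed by at most }M\text{ lifts of }\gamma.\tag{$*$}$$

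If $p_{2m}<2m$, take $n=m$. By Lemma 1, distinct lifts of $\gamma$ cross at most $2m$ common walls, which gives $(*)$.

Otherwise take $n=2m$. Then $\gamma=\gamma_{4m}$ traces a closed walk of length at most $N$ in $\Gamma_{2m}(w)$. This walk visits each vertex at most $N/p_{2m}\le M/2$ times. The lifts crossing a chain correspond to the visits to its word and to the reversed word, which again gives $(*)$.

This $\gamma$ satisfies (2) and (3).

*Proof of (1).* Let $A,B$ be lifts of different colours. One of them, say $A$, is a lift of $x$ or of $y$. Let $L_1,\dots,L_k$ be lifts of $\gamma$ in one region that cross both $A$ and $B$. Number the walls along $A$ consecutively. By Lemma 4, those that cross $L_j$ form an interval $I_j$ of at least $4n+1$ walls.

Suppose two intervals $I_j,I_{j'}$ are disjoint. Each wall strictly between them lies in the same region and separates $L_j$ from $L_{j'}$. So it crosses $B$ as well as $A$. By the definition of $N$, there are at most $N$ such walls.

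It follows that some interval of $N+2$ walls meets every $I_j$. Extend it by $4n$ walls at each end. The resulting interval has $N+8n+2$ walls, and contains at least $2n+1$ subchains of length $2n+1$ from each $I_j$. By $(*)$,
$$k(2n+1)\le M(N+8n+2).$$
Since $N\le Mn$, we get $k\le M(M+4)$. ∎

**Proposition 6.** *There is a constant $K$ with the following property. Let $x,y$ be pants decompositions and let $R\ge\max(2,\ell(x))$. To each multicurve $P$ one can assign a set $\mathcal L(P)$ of at most $C\log R$ curves, depending only on $P,x,y,R$, such that for every pants decomposition $z$ with $\ell(z)\le R$, the triple $(x,y,z)$ has a $K$-central pants decomposition $\{\gamma_1,\dots,\gamma_\xi\}$ with*
$$\gamma_{j+1}\in\mathcal L(\{\gamma_1,\dots,\gamma_j\})\qquad(0\le j<\xi).$$

*Proof.* For each non-maximal multicurve $P$, fix a curve $c_P\subset S\setminus P$ with $\ell(c_P)\le2\ell(P)+2\ell(x)$. To find one, take a component $W$ of $S\setminus P$ that is not a pair of pants. It contains a curve of $x$ or an essential arc of $x$. In the second case, take a regular neighbourhood of the arc together with the boundary components it joins. One of its boundary curves is essential and non-peripheral in $W$.

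Given $z$, let $P_0$ be the set of curves with more than one colour. Any two of them share a colour, so $P_0$ is a multicurve. Each is crossed by at most one colour, so $P_0$ is $0$-central. Also $P_0\subset x\cup y$ and $P_0\subset x\cup z$, so $\ell(P_0)\le2R$.

Starting from $P_0$, apply Lemma 5 repeatedly with $c=c_P$. After at most $\xi$ steps we reach a $K$-central pants decomposition, with $K$ uniform. All the curves $\gamma$ and $c_P$ that occur have length at most $CR$. By (F1), $i(\gamma,c_P)\le C_1R^2$ for a uniform $C_1\ge1$.

By Lemma 5(3), each new curve $\gamma\ne c_P$ traces a cycle in $\Gamma_n(x)$ or $\Gamma_n(y)$, with $n$ a power of two. If $n>2C_1R^2$, replace $n$ by a power of two in $[C_1R^2,2C_1R^2]$. Then $\gamma$ still traces a walk, and by Lemma 1 this walk has no repeated vertex.

So let $\mathcal L(P)$ consist of $c_P$, the curves of $x\cup y$, and the curves tracing cycles in $\Gamma_n(x)$ or $\Gamma_n(y)$ for powers of two $n\le2C_1R^2$. By Lemma 2, it has at most $C\log R$ elements. ∎

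From now on, a *centre* is a $K$-central pants decomposition for this $K$.

## 5. Centres are essentially unique

**Proposition 7.** *Two centres $P,Q$ of the same triple satisfy $i(P,Q)\le C$.*

*Proof.* Otherwise there are triples $(x_k,y_k,z_k)$ with centres $P_k,Q_k$ such that $i(P_k,Q_k)\to\infty$. We pass to subsequences freely. By (F2) and (F3), after applying mapping classes we may assume that $P_k=P$ is fixed and $\ell(Q_k)\le C\,i(P,Q_k)$.

Then $\ell(Q_k)\to\infty$, and $Q_k/\ell(Q_k)$ converges to a measured lamination that has positive intersection with $P$. Let $\lambda$ be a minimal component of its support that crosses $P$, and let $L$ be a lift of a leaf of $\lambda$.

Let $x_\infty,y_\infty,z_\infty$ be Hausdorff limits of the colours. Every pants decomposition meets $\lambda$ by (F4), so each of these limits meets $\lambda$. By minimality, each either contains $\lambda$ or crosses every leaf of $\lambda$. Two of the three behave in the same way.

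*Suppose two contain $\lambda$.* Then there are lifts $A_k,B_k$ of different colours that both converge to $L$. The line $L$ crosses infinitely many lifts of $P$. Any fixed $K+1$ of them cross both $A_k$ and $B_k$ for large $k$. So $P$ is not a centre.

*Suppose two cross $\lambda$.* Then there are lifts $A_k,B_k$ of different colours that converge to lines crossing $L$. All lines in some fixed neighbourhood $U$ of $L$ cross both $A_k$ and $B_k$ for large $k$. The limit measure of $U$ is positive and $\ell(Q_k)\to\infty$, so the number of lifts of $Q_k$ in $U$ tends to infinity. So $Q_k$ is not a centre. ∎

It remains to control Dehn twists. Given a curve $\alpha$, use the upper half-plane model with a lift $\tilde\alpha$ as the imaginary axis. Give a boundary point $u\ne0,\infty$ the *height* $\log|u|/\ell(\alpha)$. A generator $a$ of the stabilizer of $\tilde\alpha$ raises heights by one.

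The *twist* $t(B)$ of a line $B$ crossing $\tilde\alpha$ is the height of its right endpoint minus the height of its left endpoint. Two observations are immediate.

* **(O1)** If $B,B'$ cross $\tilde\alpha$, the $k$ for which $a^kB$ crosses $B'$ are the integers in an open interval of length $|t(B)-t(B')|$.
* **(O2)** If a lift $L$ of a curve is disjoint from $\tilde\alpha$, the heights of its endpoints differ by at most one, because $L$ does not cross $aL$. So two lines crossing both $\tilde\alpha$ and $L$ have heights less than one apart on that side.

**Lemma 8.** *Let $\beta,\beta'$ be curves with lifts $B,B'$ crossing $\tilde\alpha$.*

1. *$|t(B)-t(B')|\le i(\beta,\beta')+3$.*
2. *Let $P$ be a pants decomposition containing $\alpha$, and let $T\in\operatorname{Tw}(P)$ have exponent $n_\alpha$ at $\alpha$. If $\beta'=T\beta$, then $t(B')=t(B)+n_\alpha+O(1)$.*

*Proof.* (1) Consider the integers $k$ in the interval of (O1) at distance at least one from its ends. There are at least $|t(B)-t(B')|-3$ of them. For these $k$, the heights of $a^kB$ and $B'$ differ by at least one on both sides.

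The corresponding points $a^kB\cap B'$ project to distinct points of $S$. Otherwise a nontrivial deck transformation $v$ preserving $B'$ would take some $a^jB$ to $a^kB$. Then $v\tilde\alpha\ne\tilde\alpha$ would cross both $a^kB$ and $B'$, contrary to (O2).

(2) Lift $T$ so that, outside the twisting collars, it is the identity on the lifted pair of pants to the left of $\tilde\alpha$. On the one to the right it is $a^{n_\alpha}$; this fixes our sign convention. The boundary map preserves order, commutes with $a$, and fixes a point on the left. So it changes left heights by at most one. Likewise it changes right heights by $n_\alpha$, with error at most one. By (1), the choice of lift of $T\beta$ costs only $O(1)$. ∎

Fix a pants decomposition $x_0$. Fix also a finite set of curves $\mu\supset x_0$ that contains a pants decomposition from each $G$-orbit, and such that every curve crosses a curve of $\mu$.

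If $F$ is a multicurve crossing $\alpha$, or a translate of $\mu$, let $t_\alpha(F)$ be the twist of some lift of a curve of $F$ that crosses $\tilde\alpha$. By Lemma 8(1), the choice matters only up to $O(1)$. Write $t_\alpha(g)=t_\alpha(g\mu)$. Applying Lemma 8(1) along a geodesic in $G$ gives
$$|t_\alpha(g)-t_\alpha(h)|\le C\,d(g,h).\tag{1}$$

**Lemma 9.** *If a centre $Q$ of $(x,y,z)$ crosses $\alpha$, then at least two colours cross $\alpha$ and have $t_\alpha$ within $C$ of $t_\alpha(Q)$.*

*Proof.* Let $B$ be a lift of $Q$ crossing $\tilde\alpha$. At most one colour has a lift crossing all of $B,aB,\dots,a^KB$. A colour that does not cross $\alpha$ contains $\alpha$, so it has such a lift, namely $\tilde\alpha$. A colour whose twist differs from $t(B)$ by more than $K+2$ also has such a lift, by (O1) and translation by a power of $a$. ∎

**Corollary 10.**

1. *Given $x,y,P$, there are at most $C$ pants decompositions $Q$ such that $P$ and $Q$ are both centres of some triple $(x,y,z)$.*
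2. *Let $P,Q$ be pants decompositions and let $\rho_\alpha\ge0$ for $\alpha\in P$. At most $C\prod_{\alpha\in P}(1+\rho_\alpha)$ elements $g$ satisfy $gQ=P$ and $|t_\alpha(g)-t_\alpha(1)|\le\rho_\alpha$ for all $\alpha\in P$.*

*Proof.* (1) By Proposition 7 and (F3), these $Q$ lie in boundedly many $\operatorname{Tw}(P)$-orbits. Within one orbit write $Q=TQ_0$. The exponent $n_\alpha$ of $T$ matters only if $\alpha$ crosses $Q_0$. In that case Lemma 9 puts $t_\alpha(Q)$ within $C$ of $t_\alpha(x)$ or $t_\alpha(y)$. By Lemma 8(2), this leaves boundedly many values of $n_\alpha$.

(2) By (F2), the elements taking $Q$ to $P$ form boundedly many cosets $\operatorname{Tw}(P)g_0$. In each coset, Lemma 8(2) leaves at most $C(1+\rho_\alpha)$ values of $n_\alpha$. ∎

## 6. Proof of Theorem A

Fix $r\ge1$. For $g\in G_r$, let $I(g)$ be the set of all centres of all triples $(x_0,gx_0,hx_0)$ with $h\in G_r$. By (F1), we may apply Proposition 6 with $R=C^r$. Together with Corollary 10 and (1), this gives
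$$|I(g)|\le Cr^\xi,\qquad |\{g\in G_r:gQ=P\}|\le Cr^\xi\tag{2}$$
for all pants decompositions $P,Q$.

Let $f_1,f_2,f_3\ge0$ be supported in $G_r$. Define finitely supported matrices, indexed by pants decompositions, by
$$F_j(P,Q)=\sum_{g\in G_r:\ gQ=P,\ P\in I(g)}f_j(g).$$
By Cauchy–Schwarz and (2), their Hilbert–Schmidt norms satisfy
$$\|F_j\|_{HS}^2\le Cr^\xi\sum_{g\in G_r}|I(g)|\,f_j(g)^2\le Cr^{2\xi}\|f_j\|_2^2.$$

Suppose $g_1g_2g_3=1$ with each $g_j\in G_r$. Choose a centre $P_1$ of $(x_0,g_1x_0,g_1g_2x_0)$, and put $P_2=g_1^{-1}P_1$ and $P_3=g_2^{-1}P_2$. Then $P_j=g_jP_{j+1}$, with indices modulo $3$. By symmetry and invariance of centres, $P_j\in I(g_j)$. Hence
$$\sum_{g_1g_2g_3=1}f_1(g_1)f_2(g_2)f_3(g_3)\le\operatorname{tr}(F_1F_2F_3)\le\prod_j\|F_j\|_{HS}\le Cr^{3\xi}\prod_j\|f_j\|_2.$$

Put $s=3\xi$. Apply this inequality at radius $2r$ to absolute values, and use duality. For all complex $f_1,f_2$ supported in $G_r$ we get
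$$\|f_1*f_2\|_2\le C_2r^s\|f_1\|_2\|f_2\|_2.\tag{3}$$

Finally we remove the restriction on the second support. Let $f$ be supported in $G_r$, and put $\varphi=f^**f$ and $u_k=\|\varphi^{*2^k}\|_2$. By (3),
$$u_0\le C_2r^s\|f\|_2^2,\qquad u_k\le C_2(2^kr)^su_{k-1}^2.$$
The canonical trace on $C_r^*(G)$ is faithful, so the spectral theorem gives $\|\varphi\|_{op}=\lim u_k^{2^{-k}}$. Therefore
$$\|f\|_{op}^2=\|\varphi\|_{op}\le u_0\prod_{k\ge1}\bigl(C_2(2^kr)^s\bigr)^{2^{-k}}\le4^sC_2^2r^{2s}\|f\|_2^2.$$
This proves Theorem A. ∎

As in [BM], braid groups inherit Rapid Decay because they are subgroups of mapping class groups.

## 7. Supplement: the centroid theorem

To prove Theorem B we add twist coordinates to a centre.

### Construction

For a triple $(g_1,g_2,g_3)$, let $\tau_\alpha$ be the median of the three numbers $t_\alpha(g_j)$. Call $m\in G$ a *$D$-centroid* if $m\mu$ contains a centre of $(g_1x_0,g_2x_0,g_3x_0)$ and
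$$|t_\alpha(m)-\tau_\alpha|\le D\quad\text{for every curve }\alpha.$$

For a uniform $D$, every centre $P$ gives a $D$-centroid. Choose $m$ with $P\subset m\mu$, and twist about $P$ to obtain the inequality for $\alpha\in P$. Every other $\alpha$ crosses $P$, and Lemma 9 gives the inequality there.

By (O1), absolute differences of twists are $G$-invariant up to $O(1)$. The distance from a real number $t$ to the median of $t_1,t_2,t_3$ is
$$\tfrac12\max_{j<k}\bigl(|t-t_j|+|t-t_k|-|t_j-t_k|\bigr).$$
So translates of $D$-centroids are $D'$-centroids of the translated triples, for a uniform $D'$.

Choose a $D$-centroid for one unordered triple in each $G$-orbit, and define $\kappa$ by taking all translates. The stabilizer of an unordered triple has order three if the triple is exceptional, and is trivial otherwise. So $\kappa$ is equivariant and has the stated number of values.

### The Lipschitz property

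Let $m,m'$ be $D'$-centroids of $(g_1,g_2,g_3)$ and $(g_1,g_2,g_3')$, where $d(g_3,g_3')\le1$. It suffices to show $d(m,m')\le C$. Let $P\subset m\mu$ and $Q\subset m'\mu$ be the centres.

We first show $i(P,Q)\le C$. Repeat the proof of Proposition 7, now with $P$ a centre of $(x_k,y_k,z_k)$ and $Q_k$ a centre of $(x_k,y_k,z_k')$, where $i(z_k,z_k')\le C$. That proof shows that at most one of $x_\infty,y_\infty,z_\infty$ contains $\lambda$, and at most one of $x_\infty,y_\infty,z_\infty'$ crosses it. After interchanging $x$ and $y$ if necessary, $y_\infty$ and $z_\infty$ cross $\lambda$, while $z'_\infty$ contains it.

Take curves of $z_k'$ with lifts converging to $L$. If their lengths were unbounded, they would contain arbitrarily long embedded arcs following $L$, and $i(z_k,z_k')$ would be unbounded. So, along a subsequence, $\lambda$ is a curve $\alpha\in z_k'$.

Every neighbourhood of $L$ contains lifts of $Q_k$ other than $L$ for large $k$. In a small neighbourhood these cross $L$, by (O2), and so $|t_\alpha(Q_k)|\to\infty$. But $t_\alpha(y_k)$ is bounded and $z_k'$ does not cross $\alpha$. This contradicts Lemma 9, so $i(P,Q)\le C$.

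Now translate so that $m=1$, and hence $P\subset\mu$. By (1) and the definition of centroids, $|t_\alpha(m')-t_\alpha(1)|\le C$ for all $\alpha$. Since $Q\subset m'\mu$, (F3) and Lemma 8(2) confine $Q$ to a fixed finite set. Corollary 10(2) then confines $m'$ to a fixed finite set, as required.

### The count

We need the annular case of Behrstock's inequality [Be]. There is a constant $E$ such that, for crossing curves $\alpha,\beta$ and all $h\in G$,
$$|t_\alpha(h)-t_\alpha(\beta)|\le E\quad\text{or}\quad|t_\beta(h)-t_\beta(\alpha)|\le E.\tag{4}$$
To see this, let $B$ be a lift of $\beta$ crossing $\tilde\alpha$. If the first difference is large, (O1) gives a lift $A$ of a curve of $h\mu$ that crosses $a^{-1}B$, $B$ and $aB$. So does $\tilde\alpha$. Applying (O2) on both sides of $B$ shows that the twists of $A$ and $\tilde\alpha$ about $B$ differ by at most two. This proves (4).

Enlarge $E$ to exceed the constant in (1), and put $u_\alpha(h)=|t_\alpha(h)-t_\alpha(1)|$. We claim that
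$$\sum_{\alpha:\ u_\alpha(h)>10E}u_\alpha(h)\le2E\xi|h|.\tag{5}$$
Take a geodesic $(h_j)$ from $1$ to $h$. Call $\alpha$ *active* at time $j$ if $t_\alpha(1),t_\alpha(h_j),t_\alpha(h)$ are pairwise more than $2E$ apart. By (1), each $\alpha$ in the sum is active at least $u_\alpha(h)/(2E)$ times.

Crossing curves are never active together, because two of $1,h_j,h$ satisfy the same alternative in (4). So at most $\xi$ curves are active at any time, which proves (5).

By equivariance take $g_1=1$, and write $g_2=g$. Put
$$\rho_\alpha=\max_{h\in G_r}\min\bigl(u_\alpha(g),u_\alpha(h)\bigr),$$
and let $h_\alpha\in G_r$ attain the maximum. The set $\Omega=\{\alpha:\rho_\alpha>20E\}$ is finite, by (5) applied to $g$. We claim that
$$\sum_{\alpha\in\Omega}\rho_\alpha\le Cr.\tag{6}$$

Say that $\beta$ *covers* $\alpha$ if $u_\alpha(h_\beta)\ge\rho_\alpha/2$. Every curve covers itself. If $\alpha,\beta\in\Omega$ cross, then one covers the other. Indeed, by (4) we may assume $|t_\beta(1)-t_\beta(\alpha)|\le E$. Both $g$ and $h_\beta$ then fail the second alternative in (4), so both satisfy the first. This gives $u_\alpha(h_\beta)\ge u_\alpha(g)-2E\ge\rho_\alpha/2$.

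If $\Omega$ is nonempty, choose $\xi+1$ elements of it independently, with probabilities proportional to $\rho_\alpha$. Two of them must coincide or cross. So a random $\beta$ covers a random $\alpha$ with probability at least $1/(\xi(\xi+1))$. Some $\beta$ therefore covers at least this fraction of the total weight. By (5) applied to $h_\beta$, the weight it covers is at most $Cr$. This proves (6).

Apply Proposition 6 with $x=x_0$, $y=gx_0$ and $R=C^r$. Each list has at most $Cr$ elements, so (6) gives
$$\sum_{\alpha\in\mathcal L(P)}(1+\rho_\alpha)\le Cr.$$
For $h\in G_r$, the triple $(1,g,h)$ has a $D$-centroid $m$ built on a centre $\{\gamma_1,\dots,\gamma_\xi\}$ drawn from these lists. It satisfies $u_\alpha(m)\le\rho_\alpha+D$ for every $\alpha$. By Corollary 10(2), the number of such $m$ is at most
$$C\sum_{\gamma_1\in\mathcal L(\emptyset)}(1+\rho_{\gamma_1})\ \cdots\sum_{\gamma_\xi\in\mathcal L(\{\gamma_1,\dots,\gamma_{\xi-1}\})}(1+\rho_{\gamma_\xi})\le Cr^\xi.$$
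Every value of $\kappa(1,g,h)$ lies within bounded distance of one of these elements. This proves Theorem B. ∎
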